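\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\cc}{\mathfrak c}
\newcommand{\p}{\partial}
\newcommand{\II}{\mathrm{II}}
\newcommand{\IIo}{\mathring{\mathrm{II}}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[The mass-to-capacity ratio]{The mass-to-capacity ratio via a single differential inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Miao's theorem that bounds the mass-to-capacity ratio of an asymptotically flat $3$-manifold with nonnegative scalar curvature by the Willmore functional of its boundary. The proof includes the equality case.

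The normalized $L^2$-norm $y(s)$ of the gradient of the capacitary potential on its level sets satisfies $2yy''\ge (y')^2-1$, and the mass-to-capacity ratio is $-y''(0)$. One application of Gr\"onwall's argument then gives the theorem. No conformal deformation or auxiliary parameter is needed. Miao's mass formulae and monotone quantities follow as corollaries.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $(M,g)$ be a smooth, connected Riemannian $3$-manifold with compact boundary $\Sigma$. It is called asymptotically flat if the complement of a compact set is diffeomorphic to the exterior of a ball in $\R^3$, the scalar curvature $R$ is integrable, and
\be \label{eq-AF}
g_{ij}-\delta_{ij}=O_2(|x|^{-\tau}) \quad \text{for some } \tau>\tfrac12 .
\ee
Here $O_2(|x|^{-a})$ means that derivatives of order $k\le 2$ are $O(|x|^{-a-k})$. The ADM mass \cite{ADM,Bartnik} of $(M,g)$ and the capacity of $\Sigma$ are
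$$
\m=\lim_{r\to\infty}\frac1{16\pi}\int_{|x|=r}(\p_i g_{ij}-\p_j g_{ii})\frac{x^j}{|x|},
\qquad
\cc=\frac1{4\pi}\int_\Sigma|\nabla\phi| ,
$$
where $\phi$ is the capacitary potential:
$$
\Delta\phi=0,\qquad \phi|_\Sigma=1,\qquad \phi\to0 \ \text{at } \infty .
$$
By a \emph{Schwarzschild exterior} we mean a manifold
$$
\Big(\{|x|\ge r_0\},\ \big(1+\tfrac{\m}{2|x|}\big)^4\delta_{ij}\Big),
\qquad \m\in\R,\quad r_0>\max\{0,-\tfrac{\m}{2}\}.
$$

Suppose $R\ge0$. If $\Sigma$ is minimal, Bray \cite{Bray} deduced $\m\ge\cc$ from the positive mass theorem \cite{SY,Witten}. Bray and Miao \cite{BM} treated boundaries of nonnegative Hawking mass by inverse mean curvature flow. Miao \cite[Theorem 7.4]{Miao} removed all restrictions on the mean curvature $H$ of $\Sigma$. We state his theorem together with its two halves, \cite[Theorem 7.3 and Corollary 7.1]{Miao}.

\begin{thm}[Miao] \label{thm-main}
Let $(M,g)$ be a complete, orientable, asymptotically flat $3$-manifold with $R\ge0$. Suppose its boundary $\Sigma$ is connected and $H_2(M,\Sigma)=0$. Then
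\be \label{eq-halves}
1-\frac{\m}{\cc}\ \le\ \Big(\frac1\pi\int_\Sigma|\nabla\phi|^2\Big)^{\frac12}-1\ \le\ \Big(\frac1{16\pi}\int_\Sigma H^2\Big)^{\frac12}.
\ee
In particular,
\be \label{eq-main}
\frac{\m}{\cc}\ \ge\ 1-\Big(\frac1{16\pi}\int_\Sigma H^2\Big)^{\frac12}.
\ee
The first inequality in \eqref{eq-halves} is an equality if and only if $(M,g)$ is isometric to a Schwarzschild exterior. Each of the other two inequalities is an equality if and only if $(M,g)$ is isometric to a Schwarzschild exterior with $H\ge0$ on $\Sigma$.
\end{thm}

The proof in \cite{Miao} belongs to the level set method of Stern \cite{Stern}, Munteanu and Wang \cite{MW}, and Agostiniani, Mazzieri and Oronzio \cite{AMO}. It first builds monotone quantities modeled on $\R^3$. It then applies them to a one-parameter family of conformal metrics, and optimizes the parameter once for each half of \eqref{eq-halves}. Related inequalities were found independently by Oronzio \cite{Oronzio}. Xia, Yin and Zhou \cite{XYZ} replaced the conformal step by Schwarzschild-modeled monotone quantities, whose three coefficients solve a system of ODEs; see also Mazurowski and Yao \cite{MY}. These two papers also treat $p$-capacities. Recently Chen and Fu \cite{CF} worked out such one-parameter families directly for harmonic functions.

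In these arguments a model is fixed in advance, and a square is completed around it. We do not choose a model. Set $\Sigma_s=\phi^{-1}(s)$ and
$$
y(s)=\Big(\frac1{4\pi}\int_{\Sigma_s}|\nabla\phi|^2\Big)^{\frac12},
\qquad
W(s)=\frac1{16\pi}\int_{\Sigma_s}H^2,
\qquad
q=\frac{\m}{\cc}.
$$
The proof rests on two facts about $y$:
\be \label{eq-two-facts}
2yy''\ge (y')^2-1,
\qquad\text{and}\qquad
y'=1-qs+o(s)\ \text{ as } s\to0 .
\ee
Gr\"onwall's argument (Lemma \ref{lem-ode}) turns them into the first two inequalities of the chain
\be \label{eq-chain}
1-qs\ \le\ \frac{2y(s)}{s}-1\ \le\ y'(s)\ \le\ \sqrt{W(s)},
\ee
valid at each regular value $s$. The third is the Cauchy--Schwarz inequality. At $s=1$ the chain gives Theorem \ref{thm-main}.

The ingredients of \eqref{eq-two-facts} are known. The differential inequality is Stern's inequality \cite{Stern} combined with Cauchy--Schwarz. The function $y^2$ and this use of Cauchy--Schwarz go back to \cite{MW}; see also \cite{CM}. The expansion of $y'$ is a form of \cite[Theorem 2.1]{Miao}, and related limits appear in \cite{BFM,HMT}. We derive it from the formula for the mass in terms of the Einstein tensor \cite{AH,MT,Herzlich}, where \cite{Miao} uses a theorem on nearly round surfaces and decay of $\p^3g$. Our contribution is to integrate the nonlinear inequality as it stands. This step replaces the families of monotone quantities, the conformal metrics and the optimizations.

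Sections \ref{sec-infty} and \ref{sec-ode} prove the two facts in \eqref{eq-two-facts}. Section \ref{sec-proof} proves Theorem \ref{thm-main}. Section \ref{sec-more} recovers the mass formulae and monotone quantities of \cite{Miao}. A short appendix deals with critical points. Besides textbook material, the only result used without proof is the standard expansion \eqref{eq-phi} of $\phi$.

\section{Reading the mass from the level sets near $\infty$} \label{sec-infty}

In this section there is no assumption on the sign of $R$ or on the topology of $M$.

The map $\phi:M\to(0,1]$ is proper. Its regular values form an open set of full measure by Sard's theorem, and they include $1$ by the Hopf lemma. Write $f=|\nabla\phi|$. On a regular level set let $\nu=-\nabla\phi/f$ be the normal pointing toward $\infty$. Let $\gamma$, $K$, $\II$, $\IIo$ and $H$ be the induced metric, the Gauss curvature, the second fundamental form, its traceless part and its trace. Since $\phi$ is harmonic,
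\be \label{eq-basic}
\int_{\Sigma_s}f=4\pi\cc,\qquad \p_\nu f=-Hf .
\ee
The Gauss equation says that the Einstein tensor $G=\Ric-\frac12Rg$ satisfies
\be \label{eq-Gauss}
G(\nu,\nu)=-K+\tfrac14H^2-\tfrac12|\IIo|^2 .
\ee
As $s$ increases, $\Sigma_s$ moves with velocity $-\nu/f$. Thus $f$ changes at the rate $H$, and the area element changes at the relative rate $-H/f$. So $y$ is smooth near each regular value, and
\be \label{eq-P}
2yy'=\frac1{4\pi}\int_{\Sigma_s}Hf=:P(s).
\ee
Expanding the square gives
\be \label{eq-CS}
W-(y')^2=\frac1{16\pi}\min_{\lambda\in\R}\int_{\Sigma_s}(H-\lambda f)^2
=\frac1{16\pi}\int_{\Sigma_s}\Big(H-\frac{2y'}{y}f\Big)^2 .
\ee
In particular $y'\le\sqrt W$.

After decreasing $\tau$, we may assume $\tau\in(\frac12,1)$. Linear elliptic theory (see \cite[Lemma A.2]{MMT}) gives
\be \label{eq-phi}
\phi=\cc\,|x|^{-1}+O_2(|x|^{-1-\tau}).
\ee
Hence every small $s$ is a regular value, and $\Sigma_s$ is a radial graph over $S^2$. Put $r=\cc/s$ and $X=x^i\p_i$. By \eqref{eq-phi} and the formula $\II=-f^{-1}\nabla^2\phi|_{T\Sigma_s}$, on $\Sigma_s$ we have
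\be \label{eq-round}
X=r\nu+O(r^{1-\tau}),\qquad
f=\frac{\cc}{r^{2}}+O(r^{-2-\tau}),\qquad
\II=\frac{\gamma}{r}+O(r^{-1-\tau}).
\ee
By \eqref{eq-basic}, $\Sigma_s$ has area $O(r^2)$.

The next formula is known \cite{AH,MT}. The proof below is a linearized version of Herzlich's \cite{Herzlich}.

\begin{lma} \label{lem-flux}
$\displaystyle\lim_{s\to0}\int_{\Sigma_s}G(X,\nu)=-8\pi\m$.
\end{lma}

\begin{proof}
Let $h$ be a smooth symmetric tensor on $\R^3$ that equals $g-\delta$ for large $|x|$. Let $L$ and $\ell=\p_j(\p_ih_{ij}-\p_jh_{ii})$ be the linearizations at $\delta$, in the direction $h$, of the Einstein tensor and the scalar curvature. They differ from $G$ and $R$ by $O(|x|^{-2-2\tau})$. Hence $\ell$ is integrable, and $\int_{\R^3}\ell=16\pi\m$ by the definition of $\m$.

The linearized Bianchi identity $\p_jL_{ij}=0$ gives $\p_j(L_{ij}x^i)=L_{ii}=-\frac12\ell$. So the Euclidean flux of $L_{ij}x^i$ through $\Sigma_s$ tends to $-8\pi\m$. This flux differs from $\int_{\Sigma_s}G(X,\nu)$ by $O(r^{1-2\tau})=o(1)$.
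\end{proof}

\begin{prop} \label{prop-infty}
As $s\to0$, we have $y\to0$ and $y'=1-qs+o(s)$.
\end{prop}

\begin{proof}
By \eqref{eq-basic}, \eqref{eq-P} and \eqref{eq-round}, $y/s\to1$ and $y'\to1$. Moreover, $\IIo$ and $H-2f/s$ are $O(r^{-1-\tau})$. The integrals of their squares are therefore $O(r^{-2\tau})=o(s)$. So \eqref{eq-CS}, \eqref{eq-Gauss} and the Gauss--Bonnet theorem give
$$
(y')^2=W+o(s)=1+\frac1{4\pi}\int_{\Sigma_s}G(\nu,\nu)+o(s).
$$
Since $G=O(r^{-2-\tau})$, Lemma \ref{lem-flux} and \eqref{eq-round} show that $r\int_{\Sigma_s}G(\nu,\nu)\to-8\pi\m$. Thus $(y')^2=1-2qs+o(s)$. Taking the square root finishes the proof.
\end{proof}

\section{A differential inequality along the level sets} \label{sec-ode}

From now on $(M,g)$ satisfies the hypotheses of Theorem \ref{thm-main}. The topological ones are needed only for the following well-known fact.

\begin{lma} \label{lem-conn}
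Every regular level set $\Sigma_s$ is connected.
\end{lma}

\begin{proof}
Since $H_2(M,\Sigma)=0$, the class $[\Sigma]$ generates $H_2(M;\mathbb Z)$. A component $S$ of $\Sigma_s$, oriented by $\nu$, is thus homologous to $k\Sigma$ for some integer $k$. As $\nabla\phi$ is divergence free, $\int_Sf=4\pi\cc\,k$, and so $k\ge1$. By \eqref{eq-basic}, the integers $k$ of all the components add up to $1$.
\end{proof}

For a regular value $s$, define
$$
D(s)=\frac1{4\pi}\int_{\Sigma_s}\Big[\frac12R+\frac12|\IIo|^2+\frac{|\nabla_{\Sigma_s}f|^2}{f^2}+\frac34\Big(H-\frac{2y'}{y}f\Big)^2\Big]\ \ge\ 0 .
$$

\begin{prop} \label{prop-ode}
The function $y$ extends to a positive, locally Lipschitz function on $(0,1]$ whose derivative has locally bounded variation. As measures on $(0,1)$,
\be \label{eq-ode}
2yy''+1-(y')^2\ \ge\ D\ \ge\ 0 .
\ee
\end{prop}

\begin{proof}
Where $f>0$, Bochner's formula reads
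$$
f\Delta f=|\nabla^2\phi|^2-|\nabla f|^2+f^2\Ric(\nu,\nu)
=f^2|\II|^2+|\nabla_{\Sigma_s}f|^2+f^2\Ric(\nu,\nu).
$$
Substituting \eqref{eq-Gauss} gives Stern's identity
$$
\frac{\Delta f}{f}=\frac12R+\frac12|\IIo|^2+\frac{|\nabla_{\Sigma_s}f|^2}{f^2}+\frac34H^2-K .
$$
On a regular level set, $\int_{\Sigma_s}K\le4\pi$ by Lemma \ref{lem-conn}. Together with \eqref{eq-CS}, this gives
$$
\frac1{4\pi}\int_{\Sigma_s}\frac{\Delta f}{f}\ \ge\ D+3(y')^2-1 .
$$
Let $E=y^2$. By the divergence theorem (Lemma \ref{lem-reg}), for any regular values $s_1<s_2$,
$$
E(s_2)-E(s_1)=\int_{s_1}^{s_2}P,
\qquad
P(s_2)-P(s_1)\ge\int_{s_1}^{s_2}\big(D+3(y')^2-1\big).
$$
In particular $P(s)+s$ is nondecreasing on the regular values. So $E$ extends to a locally Lipschitz function on $(0,1]$, its derivative $E'=P$ has locally bounded variation, and
\be \label{eq-E}
E''\ge D+3(y')^2-1
\ee
as measures.

By \eqref{eq-basic} and Cauchy--Schwarz, $4\pi\cc^2/E\le|\Sigma_s|$. The area $|\Sigma_s|$ is locally integrable in $s$ by the coarea formula, so $1/E$ is locally integrable. A Lipschitz function with this property has no zeros. Thus $y=\sqrt E$ is positive and has the stated regularity. Substituting $E''=2yy''+2(y')^2$ in \eqref{eq-E} gives \eqref{eq-ode}.
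\end{proof}

\section{Comparing with Schwarzschild models} \label{sec-proof}

The parabolas $s-bs^2$ solve $2yy''=(y')^2-1$. The one through the point $(s,y(s))$ has slope $2y/s-1$ there. We compare this slope with $y'$.

\begin{lma} \label{lem-ode}
Let $y$ be a positive, locally Lipschitz function on $(0,1]$ that is $C^1$ near $1$ and whose derivative has locally bounded variation. Suppose that $y(0^+)=0$ and that \eqref{eq-two-facts} holds for some $q\in\R$. Then
$$
1-qs\ \le\ \frac{2y}{s}-1\ \le\ y'
$$
at every point near which $y$ is $C^1$. If either inequality is an equality at $s=1$, then $y=s-\frac q2s^2$ on $(0,1]$.
\end{lma}

\begin{proof}
Let $\Phi=s(1+y')-2y$. Then $\Phi'=sy''+1-y'$, and so
$$
2y\,\Phi'\ \ge\ s\big((y')^2-1\big)-2y(y'-1)\ =\ (y'-1)\,\Phi .
$$
The function $(1-y')/2y$ tends to $q/2$ as $s\to0$, so it is bounded on $(0,1]$. Hence
$$
\psi(s)=\exp\int_0^s\frac{1-y'}{2y}
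$$
is positive and Lipschitz, and $(\psi\Phi)'\ge0$. Since $\Phi(0^+)=0$, we obtain $\Phi\ge0$. This is the second inequality. Next,
$$
\Big(\frac{y-s}{s^2}\Big)'=\frac{\Phi}{s^3}\ge0
\qquad\text{and}\qquad
\lim_{s\to0}\frac{y-s}{s^2}=-\frac q2 .
$$
So $y\ge s-\frac q2s^2$, which is the first inequality.

If the second inequality is an equality at $s=1$, the monotone function $\psi\Phi$ vanishes at both ends, so $\Phi=0$. If the first is an equality at $s=1$, the monotone function $(y-s)/s^2$ has the same value at both ends. In either case $(y-s)/s^2\equiv-q/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Propositions \ref{prop-infty} and \ref{prop-ode}, Lemma \ref{lem-ode} and \eqref{eq-CS} give the chain \eqref{eq-chain}. At $s=1$ it contains \eqref{eq-halves} and \eqref{eq-main}.

Suppose one of the inequalities of the theorem is an equality. By Lemma \ref{lem-ode}, $y=s-\frac q2s^2$. Then \eqref{eq-ode} gives $D=0$ almost everywhere, and by continuity at every regular value. So on each regular level set $R=0$, $\IIo=0$, $H=2y'f/y$, and $f$ is constant. By \eqref{eq-basic} this constant is $y^2/\cc$.

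The union of the regular level sets is dense in the open set $\{f>0\}$, because $\phi$ is a submersion there. Hence $f=y(\phi)^2/\cc$ on the closure of $\{f>0\}$. As $y>0$, the set $\{f>0\}$ is closed, and so it is all of $M$.

The flow of $\nabla\phi/f^2$ now identifies $M$ with $(0,1]\times\Sigma$. In these coordinates $g=f^{-2}ds^2+\gamma_s$ and $\p_s\gamma_s=-(H/f)\gamma_s=-(2y'/y)\gamma_s$. Therefore
\be \label{eq-warped}
g=\cc^2\big(y^{-4}ds^2+y^{-2}\sigma\big)
\ee
for a fixed metric $\sigma$ on $\Sigma$. A warped product of this form has scalar curvature
\be \label{eq-warped-R}
2\cc^{-2}y^2\big(K_\sigma+2yy''-(y')^2\big).
\ee
Since $R=0$, we get $K_\sigma=1$. As $\Sigma$ is orientable, $(\Sigma,\sigma)$ is the unit sphere. Put $\rho=\cc/s-\m/2$. Then $\rho\ge\cc\,y(1)>0$ and $1+\frac{\m}{2\rho}=(1-\frac q2s)^{-1}$, so \eqref{eq-warped} becomes
$$
g=\Big(1+\frac{\m}{2\rho}\Big)^4(d\rho^2+\rho^2\sigma).
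$$
Thus $(M,g)$ is a Schwarzschild exterior.

It remains to evaluate the inequalities on a Schwarzschild exterior. There
$$
\cc=r_0+\frac{\m}{2},\qquad \phi=\frac{\cc}{|x|+\m/2},\qquad y=s-\frac q2s^2 .
$$
So the first two inequalities in \eqref{eq-chain} are equalities. The functions $H$ and $f$ are constant on $\Sigma$. Hence $\sqrt{W(1)}=|y'(1)|$ by \eqref{eq-CS}, and $y'(1)$ has the sign of $H$ by \eqref{eq-P}. The last inequality in \eqref{eq-chain} is therefore an equality at $s=1$ exactly when $H\ge0$. This proves all the equality statements.
\end{proof}

\begin{rem}
For a general $(M,g)$, let $\hat g$ be the metric \eqref{eq-warped} with $\sigma$ the unit round metric. By \eqref{eq-warped-R}, inequality \eqref{eq-ode} says that $\hat g$ has nonnegative scalar curvature in the weak sense. Its boundary has capacity $\cc$ and normalized Willmore functional $y'(1)^2\le W(1)$. The Hawking masses $\cc\,(1-(y')^2)/2y$ of its spheres tend to $\m$. So the proof amounts to a reduction to the rotationally symmetric case.
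\end{rem}

\section{Recovering the monotone quantities} \label{sec-more}

Put $z=y/s$. Up to the change of variable $t=1-s$, the two quantities studied in \cite{Miao} are
\begin{align*}
\mathcal A(s)&=\frac1s\Big[8\pi-\frac1s\int_{\Sigma_s}Hf\Big]=\frac{8\pi}{s}(1-zy'),\\
\mathcal B(s)&=\frac1s\Big[4\pi-\frac1{s^2}\int_{\Sigma_s}f^2\Big]=\frac{4\pi}{s}(1-z^2).
\end{align*}
The following corollary collects Theorems 2.1, 3.1 and 3.2 of \cite{Miao}.

\begin{cor}
On any asymptotically flat $3$-manifold with boundary, $\mathcal A\to12\pi q$ and $\mathcal B\to4\pi q$ as $s\to0$. Under the hypotheses of Theorem \ref{thm-main}, $\mathcal A$ and $\mathcal B$ are nonincreasing on the set of regular values, and at every regular value
\be \label{eq-three}
\mathcal A\le3\mathcal B,\qquad \mathcal A\le12\pi q,\qquad \mathcal B\le4\pi q .
\ee
Equality holds at $s$ in any one of these if and only if $\{\phi\le s\}$ is isometric to the exterior of a round ball in $\R^3$.
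\end{cor}

\begin{proof}
Proposition \ref{prop-infty} gives $z=1-\frac q2s+o(s)$, and the limits follow. Let $I=1+2zy'-3z^2$, so that $3\mathcal B-\mathcal A=4\pi I/s$. By \eqref{eq-chain}, $y'\ge2z-1$, and hence $I\ge(1-z)^2\ge0$. Differentiating and using \eqref{eq-E}, we find
$$
-s^2\mathcal B'=4\pi I,
\qquad
-s^2\mathcal A'=4\pi(2-4zy'+E'')\ge4\pi\big(I+3(y'-z)^2\big).
$$
This proves the monotonicity and \eqref{eq-three}.

For the equality case we may assume $s=1$, after replacing $M$ by $\{\phi\le s\}$ and $\phi$ by $\phi/s$; the regular level sets remain connected. If $\mathcal A(1)=12\pi q$ or $\mathcal B(1)=4\pi q$, then that function is constant and $I=0$ almost everywhere. So each equality implies $I(1)=0$, which forces $y(1)=y'(1)=1$. By Lemma \ref{lem-ode}, $y=s-\frac q2s^2$ with $q=0$. The proof of Theorem \ref{thm-main} then shows that $(M,g)$ is a Schwarzschild exterior of mass zero. Conversely, $y=s$ on such a manifold.
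\end{proof}

\begin{rem}
Two other known inequalities can be read off from \eqref{eq-chain} at $s=1$. Since $4\pi\cc^2\le y(1)^2|\Sigma|$, the chain gives the Bray--Miao estimate \cite{BM}
$$
2\cc\le\Big(\frac{|\Sigma|}{4\pi}\Big)^{\frac12}\big(1+\sqrt{W(1)}\big).
$$
If $q\le1$, multiplying $2y(1)\ge2-q$ by $y'(1)\ge1-q$ gives the inequality of \cite[Theorem 8.1]{Miao},
$$
\frac1{4\pi}\int_\Sigma H|\nabla\phi|\ge(2-q)(1-q).
$$
\end{rem}

\appendix

\section{Integrating across critical values}

We justify the two integrations used in Proposition \ref{prop-ode}. The regularization of $f$ is the one in \cite{Stern}.

\begin{lma} \label{lem-reg}
If $s_1<s_2$ are regular values of $\phi$, then
$$
E(s_2)-E(s_1)=\int_{s_1}^{s_2}P,
\qquad
P(s_2)-P(s_1)\ge\frac1{4\pi}\int_{s_1}^{s_2}\int_{\Sigma_s}\frac{\Delta f}{f}.
$$
\end{lma}

\begin{proof}
Let $\Omega=\{s_1\le\phi\le s_2\}$ and $\Omega_*=\Omega\cap\{f>0\}$. The outward normal of $\Omega$ is $-\nu$ on $\Sigma_{s_2}$ and $\nu$ on $\Sigma_{s_1}$.

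The vector field $f\nabla\phi$ is $C^1$. Its divergence is $Hf^2$ on $\Omega_*$ by \eqref{eq-basic}, and is zero elsewhere. The divergence theorem, the coarea formula and Sard's theorem give the first formula.

For the second, let $f_\epsilon=(f^2+\epsilon)^{1/2}$. Since $|\nabla f_\epsilon|\le|\nabla^2\phi|$, Bochner's formula gives
$$
\Delta f_\epsilon=f_\epsilon^{-1}\big(|\nabla^2\phi|^2-|\nabla f_\epsilon|^2+\Ric(\nabla\phi,\nabla\phi)\big)\ge-|\Ric|\,f .
$$
Thus $\Delta f_\epsilon$ is uniformly bounded below on $\Omega$ and is nonnegative where $f=0$. On $\Omega_*$ it converges pointwise to $\Delta f$ as $\epsilon\to0$. Near $\p\Omega$, $f_\epsilon\to f$ smoothly. By \eqref{eq-basic}, the divergence theorem and Fatou's lemma,
$$
4\pi\big(P(s_2)-P(s_1)\big)=\lim_{\epsilon\to0}\int_\Omega\Delta f_\epsilon\ \ge\ \int_{\Omega_*}\Delta f .
$$
As $\Delta f$ is bounded below, it is integrable on $\Omega_*$. The coarea formula and Sard's theorem complete the proof.
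\end{proof}

\end{document}
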